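\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cJ{\mathcal{J}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[A short proof of the tracking and inference theorems]{A short proof of the tracking and inference theorems for dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McGoff and Nobel showed that when an ergodic trajectory is fit by orbits of a compact dynamical system, the smallest average loss tends almost surely to the smallest expected loss of a joining. They also identified the limit set of the resulting parameter estimates. We give a short proof of both theorems under the original hypotheses. One application of the Hahn--Banach theorem produces the optimal joining together with the almost sure lower bound, and a covering argument in the parameter space handles the estimates. Birkhoff's theorem is the only input from ergodic theory. Neither proof uses the subadditive ergodic theorem, convergence of measures, or the ergodic decomposition.
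\end{abstract}

\maketitle

\section{Introduction}

Many estimators for dependent data are computed by finding the orbit of a model system that best fits the observations and then reading a parameter off that orbit. McGoff and Nobel \cite{MN} call these two stages \emph{tracking} and \emph{translation}. Their Tracking Theorem expresses the limiting risk of the first stage as a minimum over joinings, and their inference theorem determines where the estimates of the second stage accumulate. In this paper we give simpler proofs of these two results at full strength.

There are two simplifications. The first concerns tracking. The existing proofs obtain the limit from Kingman's theorem, build measures from nearly optimal orbits, and extract a joining by compactness. We observe that the almost sure lower limit of the risk, viewed as a function of the loss, is superlinear. It therefore has a supporting linear functional at the given loss, and this functional defines an optimal joining. The almost sure statement is built into the functional, so the existence of the limit needs no separate proof. Discontinuous dynamics and unbounded losses need no separate treatment either.

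The second simplification concerns translation. The limiting risk is continuous along decreasing sequences of subsystems, so every suboptimal parameter has a suboptimal neighborhood, which the estimates eventually avoid. This argument requires no information about the set of optimal joinings.

The theorems are stated in Sections \ref{Sect:Tracking} and \ref{Sect:Translation}, and our proof is compared with earlier ones in Section \ref{Sect:Related}.

\section{The tracking stage}\label{Sect:Tracking}

We adopt the \emph{standard assumptions} of \cite{MN}. The observations come from a Borel map $T$ of a Polish space $\cY$, with an invariant ergodic Borel probability measure $\nu$. The model is a continuous map $S$ of a non-empty compact metric space $(\cX,d)$. Neither map need be invertible. Fit is measured by a lower semicontinuous loss $\ell:\cX\times\cY\to\R$, and there is a function $\ell^*\in L^1(\nu)$ with $|\ell(x,y)|\le \ell^*(y)$ for all $x$ and $y$.

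\begin{defn}
Let $R(x,y)=(Sx,Ty)$. A \emph{joining} is an $R$-invariant Borel probability measure on $\cX\times\cY$ whose $\cY$-marginal is $\nu$. We write $\cJ(S:\nu)$ for the set of joinings and put
\[
L(S:\nu)=\inf_{\lambda\in\cJ(S:\nu)}\int\ell\,d\lambda .
\]
\end{defn}

The first result is \cite[Theorem 2.3]{MN}. We prove it in Section \ref{Sect:TrackingProof}.

\begin{thm}[Tracking Theorem]\label{Thm:Tracking}
Under the standard assumptions, $L(S:\nu)$ is finite, some joining attains it, and
\[
\lim_n\ \inf_{x\in\cX}\frac1n\sum_{k=0}^{n-1}\ell(S^kx,T^ky)=L(S:\nu)
\quad\text{for $\nu$-almost every $y$.}
\]
\end{thm}

The next result is \cite[Theorem 2.5]{MN}. The original proof of the inference theorem depends on it, while ours does not. For completeness we prove it in Appendix \ref{Sect:Structure}.

\begin{thm}[Optimal joinings]\label{Thm:Structure}
Under the standard assumptions, the joinings that attain $L(S:\nu)$ form a non-empty, convex, weakly compact set $\cJ_{\min}(S:\nu)$, whose extreme points are exactly its ergodic members.
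\end{thm}

\section{Translation}\label{Sect:Translation}

For the second stage, the standard assumptions also provide a compact metrizable space $\Theta$ and a continuous map $\varphi:\cX\to\Theta$ with $\varphi\circ S=\varphi$. Write $S_\theta$ for the restriction of $S$ to $\cX_\theta=\varphi^{-1}\{\theta\}$, with the convention that $L(S_\theta:\nu)=+\infty$ if $\cX_\theta$ is empty, and set
\[
\Theta_{\min}=\argmin_{\theta\in\Theta}L(S_\theta:\nu).
\]

\begin{defn}
An \emph{optimal $\varphi$-estimation scheme} is a sequence of measurable maps $\theta_n=\varphi\circ x_n$, with $x_n:\cY^n\to\cX$, for which the states $\hat x_n=x_n(y,\dots,T^{n-1}y)$ achieve the limit in Theorem \ref{Thm:Tracking}:
\[
\lim_n\frac1n\sum_{k=0}^{n-1}\ell(S^k\hat x_n,T^ky)=L(S:\nu)
\quad\text{for $\nu$-almost every $y$.}
\]
Its estimates are $\hat\theta_n=\varphi(\hat x_n)$.
\end{defn}

The inference theorem is \cite[Theorem 3.2]{MN}. We prove it in Section \ref{Sect:InferenceProof}.

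\begin{thm}[Limits of optimal estimates]\label{Thm:Inference}
Let the standard assumptions hold.
\begin{enumerate}
\item The set $\Theta_{\min}$ is non-empty and compact.
\item For every optimal $\varphi$-estimation scheme, the distance from $\hat\theta_n$ to $\Theta_{\min}$ tends to zero almost surely.
\item Each $\theta_0\in\Theta_{\min}$ is the almost sure limit of the estimates of some optimal $\varphi$-estimation scheme.
\end{enumerate}
\end{thm}

\section{Related work}\label{Sect:Related}

The proof of Theorem \ref{Thm:Tracking} in \cite{MN} applies Kingman's theorem and then takes a weak limit of empirical measures along a generic trajectory. This calls for a tightness argument, a truncation of the loss, and a passage to sequence space when $T$ is discontinuous. The proof of Theorem \ref{Thm:Inference} there also uses Theorem \ref{Thm:Structure}, the Krein--Milman theorem, the ergodic decomposition, and two measurable selection theorems.

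When $\cY$ is a point, Theorem \ref{Thm:Tracking} is a basic fact of ergodic optimization; see the survey of Jenkinson \cite{Jenkinson}. For invertible $T$ and losses continuous in $x$, it belongs to the theory of random semiuniform ergodic theorems, developed by Cao \cite{Cao} and by J\"ager and Keller \cite{JK}, which also covers skew products and subadditive sequences. The shortest earlier argument we know in that setting is due to Cheng, Li, Tang and Zhang \cite[Proposition 3.2]{CLTZ}. It combines Kingman's theorem, a measurable choice of nearly optimal states, Krylov--Bogolyubov averaging, and the compactness theorem for the narrow topology on random measures. Our proof of Theorem \ref{Thm:Tracking} dispenses with all four. It shares with \cite{CLTZ} the easy inequality, in which Birkhoff's theorem is applied to a joining.

The devices that we use are classical. Producing invariant functionals by the Hahn--Banach theorem goes back to Banach limits \cite{Banach}; see \cite{MWW} for applications to invariant measures. Strassen \cite{Strassen} used the same theorem to construct measures with given marginals. Related duality theorems for continuous maps of compact spaces are due to Lopes and Mengue \cite{LM} and to Guo and McGoff \cite{GM}. Deducing countable additivity from Dini's theorem on each fiber is familiar from the theory of stable convergence \cite{JM}, where it underlies compactness theorems of the kind just mentioned. The approximation of $\ell$ from below is the usual Baire--Hausdorff regularization, and the covering argument in Section \ref{Sect:InferenceProof} follows Wald's consistency proof \cite{Wald}. Lemma \ref{Lemma:Min} and the arguments of the appendix are standard. Our contribution is the use of the functional \eqref{Eqn:q}, which makes duality deliver the almost sure limit, and the reduction of Theorem \ref{Thm:Inference} to Lemma \ref{Lemma:Continuity}.

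\subsection{Organization of the rest of the paper}
Section \ref{Sect:Background} states the textbook results that we need and fixes notation. The two main proofs occupy Sections \ref{Sect:TrackingProof} and \ref{Sect:InferenceProof}. Nothing in them depends on Appendix \ref{Sect:Structure}.

\section{Definitions and background}\label{Sect:Background}

\subsection{Three classical theorems}
A real function $q$ on a real vector space is \emph{superlinear} if $q(f+g)\ge q(f)+q(g)$ and $q(tf)=tq(f)$ for $t\ge0$. For the following results see \cite[Theorem 1.14]{Walters}, \cite[Theorem 3.2]{Rudin} (with signs reversed, extending from the line through $f_0$), and \cite[Theorem 4.5.2]{Dudley}, respectively.

\begin{thm*}[Birkhoff]
In a probability preserving system, the ergodic averages of an integrable function converge almost everywhere to an integrable function with the same integral. If the system is ergodic, the limit is almost everywhere constant.
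\end{thm*}

\begin{thm*}[Hahn--Banach]
If $q$ is superlinear on $\cV$ and $f_0\in\cV$, then there is a linear functional $\Lambda$ on $\cV$ with $\Lambda\ge q$ and $\Lambda(f_0)=q(f_0)$.
\end{thm*}

\begin{thm*}[Daniell--Stone]
Let $\cC$ be a vector space of real functions on a set, containing the constants and closed under $f\mapsto|f|$. Let $\Lambda$ be a positive linear functional on $\cC$ such that $\Lambda(1)=1$, and such that $\Lambda(f_j)\to0$ whenever $f_j\downarrow0$ pointwise. Then $\Lambda$ is integration against a probability measure on the $\sigma$-algebra generated by $\cC$.
\end{thm*}

\subsection{Minima over a compact set}
Part (2) of the next lemma is needed only to exhibit the measurable scheme in Theorem \ref{Thm:Inference}(3).

\begin{lemma}\label{Lemma:Min}
Let $K$ be a non-empty compact metric space, $Z$ a metrizable space, and $F:K\times Z\to\R$ lower semicontinuous. Then
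\begin{enumerate}
\item the function $m(z)=\min_{x\in K}F(x,z)$ is Borel;
\item there is a Borel map $\xi:Z\to K$ with $F(\xi(z),z)=m(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{m\le c\}$ is the projection of the closed set $\{F\le c\}$ along a compact factor, so it is closed. For (2), take a continuous map $\psi$ of the Cantor set $C\subset[0,1]$ onto $K$, and let $t(z)$ be the least minimizer of $F(\psi(\cdot),z)$ on $C$. For $s\in[0,1]$, we have $t(z)\le s$ exactly when the minimum of $F(\cdot,z)$ over $\psi(C\cap[0,s])$ equals $m(z)$. By (1) this is a Borel condition, so $\xi=\psi\circ t$ is Borel.
\end{proof}

\subsection{Averages and minimal risks}
Functions on $\cY$ are regarded as functions on $\cX\times\cY$ that do not depend on $x$. For $f:\cX\times\cY\to\R$ and non-empty compact $K\subseteq\cX$, write
\[
A_nf=\frac1n\sum_{k=0}^{n-1}f\circ R^k,\qquad
r_n^K(y)=\min_{x\in K}A_n\ell(x,y),\qquad r_n=r_n^{\cX}.
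\]
Then $|r_n^K|\le A_n\ell^*$. Moreover $r_n^K$ is Borel, by Lemma \ref{Lemma:Min}(1) applied to the lower semicontinuous function
\begin{equation}\label{Eqn:Fn}
F_n(x,y_0,\dots,y_{n-1})=\frac1n\sum_{k=0}^{n-1}\ell(S^kx,y_k).
\end{equation}

\section{The Tracking Theorem}\label{Sect:TrackingProof}

Let $\cV$ be the vector space of Borel functions $f:\cX\times\cY\to\R$ such that $|f|\le h$ for some $\nu$-integrable $h:\cY\to[0,\infty]$. Let $\cC$ consist of those $f\in\cV$ that are continuous in $x$ for each fixed $y$. For $f\in\cV$ define
\begin{equation}\label{Eqn:q}
q(f)=\essinf_{y\in\cY}\ \liminf_n\ \inf_{x\in\cX}A_nf(x,y).
\end{equation}
Here the essential infimum is the largest constant lower bound valid outside a $\nu$-null set, so no question of measurability arises.

\begin{proof}[Proof of Theorem \ref{Thm:Tracking}]
\emph{Step 1: a supporting functional.}
If $|f|\le h$, then $|q(f)|\le\int h\,d\nu$ by Birkhoff's theorem, so $q$ is finite. It is superlinear, because $A_n$ is linear and the three operations in \eqref{Eqn:q} are monotone, superadditive and positively homogeneous. For $f,h\in\cV$ we have
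\begin{enumerate}
\item[(a)] $q(f)\ge0$ if $f\ge0$;
\item[(b)] $q(h)=\int h\,d\nu$ if $h$ depends only on $y$, by Birkhoff's theorem;
\item[(c)] $q(f\circ R-f)=0$ if $f$ is bounded, since the averages telescope.
\end{enumerate}
The Hahn--Banach theorem gives a linear $\Lambda\ge q$ on $\cV$ with $\Lambda(\ell)=q(\ell)$. Since $q(f)\le\Lambda(f)\le-q(-f)$ for every $f$, properties (a)--(c) hold for $\Lambda$ as well.

\smallskip
\emph{Step 2: on $\cC$, the functional is a joining.}
Suppose that $f_j\in\cC$ and $f_j\downarrow0$. The functions $h_j(y)=\max_xf_j(x,y)$ are suprema over a countable dense subset of $\cX$, so they lie in $\cV$. They decrease to $0$ by Dini's theorem. By (a) and (b),
\[
0\le\Lambda(f_j)\le\Lambda(h_j)=\int h_j\,d\nu\longrightarrow0 .
\]
As $\cC$ contains the bounded continuous functions, it generates the Borel $\sigma$-algebra. The Daniell--Stone theorem thus gives a Borel probability measure $\lambda$ with $\Lambda(f)=\int f\,d\lambda$ for $f\in\cC$. Its $\cY$-marginal is $\nu$, by (b). If $f$ is bounded and continuous, then both $f$ and $f\circ R$ lie in $\cC$, and $\int f\circ R\,d\lambda=\int f\,d\lambda$ by (c). Hence $\lambda$ is a joining.

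\smallskip
\emph{Step 3: its loss is at most $q(\ell)$.}
For $j\ge1$ put
\[
\ell_j(x,y)=\min_{x'\in\cX}\bigl\{\ell(x',y)+j\,d(x,x')\bigr\}.
\]
This function is Borel by Lemma \ref{Lemma:Min}(1), is Lipschitz in $x$, and satisfies $-\ell^*\le\ell_j\le\ell$. Thus $\ell_j\in\cC$. For fixed $(x,y)$, the minimizers $x'$ tend to $x$ as $j\to\infty$, because $\ell(\cdot,y)$ is bounded below. Lower semicontinuity then gives $\ell_j\to\ell$. By dominated convergence and (a),
\[
\int\ell\,d\lambda=\lim_j\Lambda(\ell_j)\le\Lambda(\ell)=q(\ell).
\]

\smallskip
\emph{Step 4: conclusion.}
By the definition of $q$,
\begin{equation}\label{Eqn:Pointwise}
q(\ell)\le\liminf_nr_n\le\limsup_nr_n\qquad\text{$\nu$-almost everywhere.}
\end{equation}
Let $\eta$ be any joining. Using Step 3, then \eqref{Eqn:Pointwise}, then $r_n\le A_n\ell$, and finally Birkhoff's theorem for $\eta$, we get
\[
\int\ell\,d\lambda\le q(\ell)\le\int\limsup_nr_n\,d\nu
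\le\int\lim_nA_n\ell\,d\eta=\int\ell\,d\eta .
\]
So $\lambda$ attains $L(S:\nu)$. Taking $\eta=\lambda$ shows that $L(S:\nu)=q(\ell)=\int\limsup_nr_n\,d\nu$. This number is finite, so equality holds almost everywhere in \eqref{Eqn:Pointwise}.
\end{proof}

\begin{rmk}
The functional $\Lambda$ need not be an integral on all of $\cV$. It suffices that it is one on $\cC$, which contains the unbounded functions $\ell_j$ and is stable under composition with $R$ for any Borel $T$ preserving $\nu$. This is why neither truncation nor continuity of $T$ is needed.
\end{rmk}

\section{General results for inference}\label{Sect:InferenceProof}

Call a compact set $K\subseteq\cX$ with $SK\subseteq K$ a \emph{subsystem}, and abbreviate $L(K)=L(S|_K:\nu)$. For empty $K$ put $L(K)=r_n^K=+\infty$. Note that $L(K)\ge L(K')$ when $K\subseteq K'$, and that Theorem \ref{Thm:Tracking}, applied to $K$, gives
\begin{equation}\label{Eqn:Subsystem}
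r_n^K\longrightarrow L(K)\qquad\text{$\nu$-almost everywhere.}
\end{equation}

\begin{lemma}\label{Lemma:Continuity}
If subsystems $K_j$ decrease to $K$, then $L(K_j)\uparrow L(K)$.
\end{lemma}

\begin{proof}
Every subsystem $K$ satisfies $L(K)=\sup_n\int r_n^K\,d\nu$. Indeed, if $K$ is non-empty, integrating $r_n^K\le A_n\ell$ against an optimal joining on $K\times\cY$ gives $\int r_n^K\,d\nu\le L(K)$. The reverse bound is Fatou's lemma for the non-negative functions $r_n^K+A_n\ell^*$, which tend almost everywhere to $L(K)+\int\ell^*\,d\nu$.

Next, $r_n^{K_j}(y)\uparrow r_n^K(y)$ for each $n$ and $y$. For if the limit $c$ is finite, then the compact sets $\{x\in K_j:A_n\ell(x,y)\le c\}$ are nested and non-empty, so they share a point, which lies in $K$. By monotone convergence,
\[
\sup_jL(K_j)=\sup_n\,\sup_j\int r_n^{K_j}\,d\nu=\sup_n\int r_n^K\,d\nu=L(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Inference}]
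Fix a compatible metric on $\Theta$, and let
\[
\Theta_*=\{\theta\in\Theta:L(\cX_\theta)=L(\cX)\}.
\]
The preimage under $\varphi$ of a closed set is a subsystem. By Lemma \ref{Lemma:Continuity}, each $\theta\notin\Theta_*$ is therefore the center of a closed ball $B$ of positive radius with $L(\varphi^{-1}B)>L(\cX)$. Such a ball misses $\Theta_*$, by monotonicity of $L$, so $\Theta_*$ is compact. Choose countably many of these balls $B_i$ whose interiors cover $\Theta\setminus\Theta_*$, and put $K_i=\varphi^{-1}B_i$.

Almost every $y$ satisfies \eqref{Eqn:Subsystem} for $\cX$ and for all the $K_i$. Fix such a $y$, and let $z_n\in\cX$ be any points with $A_n\ell(z_n,y)\to L(\cX)$. For each $i$ and all large $n$ we have $A_n\ell(z_n,y)<r_n^{K_i}(y)$, and hence $\varphi(z_n)\notin B_i$. Thus every cluster point of $(\varphi(z_n))$ lies in $\Theta_*$.

Taking $z_n$ to minimize $A_n\ell(\cdot,y)$, and using the compactness of $\Theta$, we see that $\Theta_*$ is non-empty. As $L(\cX_\theta)\ge L(\cX)$ for all $\theta$, it follows that $\Theta_*=\Theta_{\min}$, which proves (1). Taking $z_n=\hat x_n$ proves (2).

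For (3), let $\theta_0\in\Theta_{\min}$ and $K=\cX_{\theta_0}$. Then $L(K)=L(\cX)$ is finite, so $K$ is non-empty. Lemma \ref{Lemma:Min}(2) gives Borel maps $x_n:\cY^n\to K$ that minimize the functions \eqref{Eqn:Fn} over $K$. Their average loss is $r_n^K(y)$, which tends to $L(\cX)$ almost surely by \eqref{Eqn:Subsystem}. Hence $\varphi\circ x_n\equiv\theta_0$ is an optimal $\varphi$-estimation scheme.
\end{proof}

\appendix
\section{Structure of the set of optimal joinings}\label{Sect:Structure}

\begin{proof}[Proof of Theorem \ref{Thm:Structure}]
The set $\cJ_{\min}(S:\nu)$ is convex by linearity and non-empty by Theorem \ref{Thm:Tracking}. Let $\cP$ be the set of Borel probability measures on $\cX\times\cY$ with $\cY$-marginal $\nu$. It is weakly closed and tight, hence compact by Prokhorov's theorem.

For $u\in C(\cX)$ and $v\in L^1(\nu)$, the map $\lambda\mapsto\int u(x)v(y)\,d\lambda$ is continuous on $\cP$: approximating $v$ in $L^1(\nu)$ by bounded continuous functions exhibits it as a uniform limit of continuous maps. Hence the equations
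\[
\int u(Sx)v(Ty)\,d\lambda=\int u(x)v(y)\,d\lambda,\qquad u\in C(\cX),\ v\in C_b(\cY),
\]
which characterize the joinings in $\cP$, define a closed set. The maps $\lambda\mapsto\int\max(\ell,-m)\,d\lambda$ are lower semicontinuous by the portmanteau theorem. On $\cP$ they differ from $\lambda\mapsto\int\ell\,d\lambda$ by at most $\int(\ell^*-m)^+\,d\nu$, which tends to zero as $m\to\infty$. So the expected loss is lower semicontinuous on $\cP$, and $\cJ_{\min}(S:\nu)$ is compact.

To identify the extreme points, recall that an invariant probability measure $\eta'$ that is absolutely continuous with respect to an ergodic one $\eta$ must equal $\eta$. Indeed, the ergodic averages of an indicator $1_E$ converge $\eta'$-almost everywhere to $\eta(E)$, and each has $\eta'$-integral $\eta'(E)$. It follows that an ergodic optimal joining is extreme.

Conversely, let $\lambda$ be optimal, and suppose that $R^{-1}E=E$ with $0<\lambda(E)<1$. The measures $\lambda(\,\cdot\mid E)$ and $\lambda(\,\cdot\mid E^c)$ are distinct and invariant. Their $\cY$-marginals are $T$-invariant and absolutely continuous with respect to $\nu$, hence equal to $\nu$. Both measures are thus joinings. Their expected losses are at least $L(S:\nu)$ and average to $L(S:\nu)$ with weights $\lambda(E)$ and $\lambda(E^c)$. Both are therefore optimal, and $\lambda$ is not extreme.
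\end{proof}

\end{document}
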